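\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\allowdisplaybreaks

\title{\bf Counterfactual Loss with Continuous Decisions\\ and the Identification of Optimal Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
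\maketitle

\begin{abstract}
A counterfactual loss scores a decision against all potential outcomes of a unit. For finitely many decisions and outcomes, Koch and Imai showed that strong ignorability identifies all risk differences exactly when the loss is additive in the potential outcomes. We strengthen this theorem in three ways. First, we extend it to continuous decisions and outcomes. A bounded Borel functional of a continuous dose-response curve has an identified mean if and only if it is an integral over doses of a function of one potential outcome at a time. No continuity of the functional is required. Second, we ask only that an optimal policy be identified. For losses continuous in the decision, this holds if and only if the loss becomes additive once dominated decisions are removed. Third, we quantify this equivalence in the finite model. If a loss with $K$ decisions and values in $[0,1]$ lies at distance $\varepsilon$ from this class, then the minimax regret that remains with unlimited data is between $\varepsilon^2/\{6(K-1)\}$ and $2\varepsilon$. Both bounds are sharp up to absolute constants for every $K$.
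\end{abstract}

\section{Introduction}

In the decision theory of \citet{wald}, as applied to treatment choice by \citet{manski04}, a policy is judged by the expected loss of the outcome it produces. Some objectives also involve outcomes that it does not produce. A physician, for instance, may regret a high dose when a lower one would have worked. Such objectives are expressed by a \emph{counterfactual loss} $\ell(d;\{Y(t)\}_{t\in\cD},X)$, which depends on the decision $d$, the covariates $X$, and every potential outcome.

Even a randomized experiment reveals only the marginal law of each $Y(t)$. \citet[Theorem~2]{ki25} determined when this is enough. If the decision set $\cD$ and the outcome set $\cY$ are finite, all risk differences are identified under strong ignorability if and only if
\begin{equation}\label{eq:finite}
\ell(d;y,x)=\varpi(y,x)+\sum_{k\in\cD}\omega_k(d,y_k,x).
\end{equation}
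They leave continuous decisions and outcomes as an open direction. Two further questions concern their finite model as well. A decision maker needs only one optimal policy, so is additivity still necessary for that purpose? And how much is lost when the required condition fails?

In this paper, we answer all three questions. We first allow a continuum of doses, so that each unit has a continuous dose-response curve. The characterization remains true for every bounded Borel loss, with an integral in place of the sum (Theorem~\ref{thm:add}). Continuous outcomes alone cause no difficulty. A continuum of doses does, because neither the integrating measure nor the integrand is given, and a single integrand must serve uncountably many curves whose graphs may carry mutually singular measures.

We next show that an optimal policy is identified if and only if the loss is additive on a set of decisions whose lotteries dominate all other decisions (Theorem~\ref{thm:opt}). Thus the weaker goal relaxes additivity only on decisions that are never needed.

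Finally, we prove sharp two-sided bounds between the distance of a loss from this class and the regret caused by non-identification (Theorem~\ref{thm:stab}). The bounds do not depend on the number of outcome levels. They also characterize the losses for which a policy can be learned consistently from a finite experiment (Corollary~\ref{cor:learn}).

\paragraph{Related Literature.}
\citet{lp19} gave a sufficient condition for identification in the binary case, and \citet{lp24} gave a numerical test for non-binary problems. \citet{ki26} extend the additivity criterion to restricted supports, again with finitely many treatments and outcomes. \citet{kis26} axiomatize counterfactual utility, and \citet{triage} use additive utilities for risk assessment. Minimax regret is a standard criterion under partial identification \citep{manski07}. It has been applied to particular non-additive losses by \citet{bij24} and \citet{zlh26}, whereas our bounds concern all losses.

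The closest antecedent of Theorem~\ref{thm:opt} is due to \citet{bennouna}. For a linear program whose cost vector lies in an open convex set, they show that linear measurements determine an optimal solution exactly when they span the differences of optimal solutions. For finite $\cD$ and $\cY$, Theorem~\ref{thm:opt} is essentially this principle applied to marginal distributions. Our contributions here are the case of infinitely many decisions and states, where polyhedral arguments are unavailable, and the sharp approximate version.

Integral representations like that of Theorem~\ref{thm:add} are known for additive functionals and valuations that are \emph{continuous} in the supremum norm \citep{cf65,tv18,tv20}. Continuity excludes the indicator losses that are common in applications. Our proof for Borel functionals borrows three devices: the automatic countable additivity theorem of \citet{christensen}, the well-founded tree behind the separation theorems of Lusin and \citet{preiss}, and the stabilization of convex combinations in \citet{talagrand}.

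\section{Illustrative Examples}\label{sec:examples}

\subsection{A Continuous Dose}

A physician chooses a dose $d\in[0,1]$ for a patient with a continuous response curve $y$. The patient recovers at dose $t$ if $y(t)\ge a$, where $a>0$. Let $h$ be a bounded outcome loss, $c$ a bounded cost, and $r>0$. Two ways to penalize an unnecessarily high dose are
\begin{align*}
\ell^{\rm Add}(d;y)&=h(y(d))+c(d)+r\int_0^d\ind{y(t)\ge a}\,\dd t,\\
\ell^{\rm Cf}(d;y)&=h(y(d))+c(d)+r\,\ind{\textstyle\max_{t\le d}y(t)\ge a}.
\end{align*}
The first risk depends only on the marginal laws of the $Y(t)$. The second does not. Let $b_1,b_2$ be bumps of height $a$ with disjoint supports in $(0,1)$. A population divided evenly between the curves $b_1$ and $b_2$ has the same marginals as one divided between $0$ and $b_1+b_2$. Yet the expected penalty at $d=1$ is $r$ in the first population and $r/2$ in the second. Note that neither loss is continuous in $y$.

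\subsection{A Dominated Decision}

Let the outcome be binary, and consider three decisions with
\[
\ell(0;y)=1-y_0,\qquad \ell(1;y)=1-y_1,\qquad
\ell(2;y)=1-\tfrac12(y_0+y_1)+\tfrac14\ind{y_0\ne y_1}.
\]
This loss is not additive, and neither of the first two decisions dominates the third. A fair lottery between them does, however, so comparing the two success rates always yields an optimal decision. Theorem~\ref{thm:opt} shows that this is the only way for a non-additive loss to have an identified optimum.

\section{Identification under Strong Ignorability}

\subsection{Setup}

Let $\Omega$ be the set of possible response curves $y:\cD\to\cY$. We consider two settings.
\begin{itemize}
\item[(F)] $\cD$ is finite, $\cY$ is any standard Borel space, and $\Omega=\cY^{\cD}$.
\item[(C)] $\cD$ is any compact metric space, $\cY=\R$, and $\Omega=C(\cD)$ with the Borel $\sigma$-field of the supremum norm.
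\end{itemize}
Covariates take values in an arbitrary measurable space $\cX$. We write $\Delta(S)$ for the set of probability laws on $S$, and $PF=\int F\,\dd P$. For $P\in\Delta(\Omega)$, let $P_t$ be the law of $y(t)$. We write $P\sim P'$ if $P_t=P'_t$ for all $t\in\cD$.

The law $\mathbb P$ of $(D,Y(\cdot),X)$ is unrestricted except for the following standard conditions \citep{rr83}.

\begin{assumption}[Consistency and Strong Ignorability]\label{ass:ign}
We observe $(X,D,Y(D))$. The decision $D$ is independent of $Y(\cdot)$ given $X$. Its conditional law $e(\cdot\,;x)$ has support $\cD$ for almost every $x$.
\end{assumption}

\begin{assumption}[Bounded Loss]\label{ass:bdd}
The loss $\ell:\cD\times\Omega\times\cX\to\R$ is bounded and measurable.
\end{assumption}

A policy $\pi$ is a Markov kernel from $\cX$ to $\cD$. Let $P^x$ be the conditional law of $Y(\cdot)$ given $X=x$. The risk of $\pi$ is
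\[
R_{\mathbb P}(\pi;\ell)=\iint P^x\ell(d;\cdot,x)\,\pi(\dd d;x)\,\mathbb P_X(\dd x).
\]
When $x$ is fixed, we write $\ell_d=\ell(d;\cdot,x)$, and $\ell_\pi=\int\ell_d\,\pi(\dd d)$ for $\pi\in\Delta(\cD)$.

\begin{definition}[Identifiability]
An estimand is \emph{identifiable} if it takes the same value under any two laws that satisfy Assumption~\ref{ass:ign} and induce the same observed law. \emph{An optimal policy is identifiable} if, for each observed law, some policy minimizes the risk over all policies under every such law that induces it.
\end{definition}

\subsection{Additivity}

\begin{definition}[Additive Loss]\label{def:add}
A function $F:\Omega\to\R$ is \emph{additive} if
\begin{equation}\label{eq:int}
F(y)=\int_{\cD}\omega(t,y(t))\,\lambda(\dd t)\qquad\text{for every }y\in\Omega,
\end{equation}
for some finite Borel measure $\lambda$ and bounded Borel function $\omega:\cD\times\cY\to\R$. A loss is \emph{additive on $\cD_0\subseteq\cD$ at $x$} if there is a bounded measurable intercept $\varpi:\Omega\to\R$ such that $\ell_d-\varpi$ is additive for every $d\in\cD_0$.
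\end{definition}

The measure and the weight may depend on $(d,x)$. For finite $\cD=\cD_0$, the definition reduces to Equation~\eqref{eq:finite}. The loss $\ell^{\rm Add}$ is additive, with $\lambda$ equal to Lebesgue measure plus a unit mass at $d$.

\begin{definition}[Essentially Additive Loss]\label{def:ess}
A loss is \emph{essentially additive at $x$} if it is additive on a nonempty closed set $\cD_0\subseteq\cD$ and, for every $d\in\cD$, some $\pi\in\Delta(\cD_0)$ satisfies $\ell_\pi(y)\le\ell_d(y)$ for all $y\in\Omega$.
\end{definition}

\subsection{Identification of Risk Differences}

Our first result removes the finiteness assumptions of \citet{ki25}.

\begin{theorem}[Additivity with General Decisions and Outcomes]\label{thm:add}
Consider setting {\rm(F)} or {\rm(C)}.
\begin{enumerate}
\item[\rm(a)] A bounded measurable $F:\Omega\to\R$ satisfies $PF=P'F$ whenever $P\sim P'$ if and only if it is additive.
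\item[\rm(b)] Under Assumptions~\ref{ass:ign} and~\ref{ass:bdd}, the risk difference of every pair of policies is identifiable if and only if $\ell$ is additive on $\cD$ at every $x$. The risk of every policy is identifiable if and only if this holds with $\varpi=0$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:add}. In setting (C), it first constructs a measure $\lambda$ that controls how much each dose can affect $F$. It then approximates $F$ by iterated limits of integral functionals, and replaces these limits by one integrand. Equation~\eqref{eq:int} holds for every curve, so the weights do not depend on the population.

\begin{remark}[The Role of Borel Measurability]
Under the continuum hypothesis, part (a) fails for universally measurable $F$. In that case there is a \emph{medial limit} $\mathsf m$, a positive, linear, universally measurable extension of the ordinary limit to bounded sequences that commutes with integration \citep{meyer}. On $C([0,1])$, put $F(y)=\mathsf m\big((\ind{y(1/n)>0})_n\big)$. Its mean depends only on the marginals. However, changing the curve $y(t)=t$ on $(0,1/k)$ can move $F$ from $1$ to $0$ for every $k$. This contradicts Equation~\eqref{eq:int}, since $\lambda((0,1/k))\to0$.
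\end{remark}

A discrete outcome can respond to a continuous dose only by jumping. This case is more elementary, and the only new feature is that left limits may enter.

\begin{proposition}[Continuous Dose and Discrete Outcome]\label{prop:step}
Let $\cD=[0,1)$, let $\cY$ be finite, and let $\Omega$ consist of the right-continuous step functions with finitely many jumps. Then Theorem~\ref{thm:add} holds with Equation~\eqref{eq:int} replaced by
\[
F(y)=c+\sum_{a\in\cY}\Big[\mu_a\{t\in[0,1):y(t)=a\}+\mu_a^-\{t\in(0,1]:y(t-)=a\}\Big],
\]
where $c\in\R$ and $\mu_a,\mu_a^-$ are finite signed measures.
\end{proposition}

The proof is given in Appendix~\ref{app:step}.

\subsection{Identification of Optimal Policies}

We now weaken the goal to finding one optimal policy. To ensure that optimal decisions exist, we assume continuity in $d$. This is no restriction in setting (F).

\begin{theorem}[Essential Additivity as Necessary and Sufficient Condition]\label{thm:opt}
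Consider setting {\rm(F)} or {\rm(C)} under Assumptions~\ref{ass:ign} and~\ref{ass:bdd}. Suppose that $d\mapsto\ell(d;y,x)$ is continuous for all $(y,x)$. Then an optimal policy is identifiable if and only if $\ell$ is essentially additive at every $x$.
\end{theorem}

The proof is given in Appendix~\ref{app:opt}. In particular, suppose that each decision is the unique optimum for some population. Then $\cD_0=\cD$, and identifying an optimal policy is exactly as demanding as identifying all risk differences. For two decisions, an optimal policy is identifiable if and only if, at each $x$, the contrast $\ell_1-\ell_0$ is additive or never changes sign.

\section{How Costly Is Non-additivity?}\label{sec:stab}

We return to the finite model, with $|\cD|=K\ge2$ and $\cY$ finite, and fix the covariate value. Let $V(P)=\min_dP\ell_d$. The regret that remains when the observed law is known exactly is
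\[
\Reg(\ell)=\sup_{P}\ \min_{\pi\in\Delta(\cD)}\ \max_{P'\sim P}\ \{P'\ell_\pi-V(P')\}.
\]
Let $\dist(\ell)$ be the infimum of $\max_{d,y}|\ell_d(y)-\ell'_d(y)|$ over all essentially additive losses $\ell'$.

\begin{theorem}[Sharp Regret Bounds]\label{thm:stab}
Every loss with values in $[0,1]$ satisfies
\begin{equation}\label{eq:stab}
\frac{\dist(\ell)^2}{6(K-1)}\ \le\ \Reg(\ell)\ \le\ 2\dist(\ell).
\end{equation}
Both bounds are sharp up to absolute constants. Specifically, for every $K\ge2$ and $0<\varepsilon\le1/4$, there are $[0,1]$-valued losses $\ell^{(1)},\ell^{(2)}$ with binary outcomes such that $\varepsilon/8\le\dist(\ell^{(i)})\le\varepsilon/2$ for $i=1,2$, and
\[
\Reg(\ell^{(1)})\le\frac{128\dist(\ell^{(1)})^2}{K-1},\qquad \Reg(\ell^{(2)})\ge\dist(\ell^{(2)}).
\]
\end{theorem}

The proof is given in Appendix~\ref{app:stab}. The square appears because a decision may be both nearly dominated and nearly additive, and the two small quantities then multiply. The factor $K-1$ appears because a lottery can diversify over non-additive decisions. The proof of Equation~\eqref{eq:stab} applies verbatim when $\Omega$ is any nonempty subset of $\cY^{\cD}$, and so it also covers the support restrictions of \citet{ki26}.

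Finally, consider an experiment that assigns $m$ independently sampled units to each decision. Let $\Reg_m(\ell)$ be the infimum, over rules $\hat\pi$ mapping the data to $\Delta(\cD)$, of $\sup_P\mathbb E\{P\ell_{\hat\pi}-V(P)\}$.

\begin{corollary}[Learning from Finite Samples]\label{cor:learn}
For $\Omega=\cY^{\cD}$ and every loss with values in $[0,1]$,
\[
\frac{\dist(\ell)^2}{6(K-1)}\le\Reg_m(\ell)\le2\dist(\ell)+\sqrt{\frac{8\log K}{m}}.
\]
Moreover, $\Reg_m(\ell)\to0$ as $m\to\infty$ if and only if $\ell$ is essentially additive.
\end{corollary}

The proof is given in Appendix~\ref{app:learn}.

\section{Concluding Remarks}

Additivity is not an artifact of finite models, nor of the demand to identify every risk difference. It characterizes identification for continuous doses. Apart from dominated decisions, it also characterizes the identification of an optimal policy. In the finite model, departures from it carry a regret that we have bounded sharply on both sides.

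Several questions remain open. We have not treated vector-valued outcomes with a continuum of doses, or unobserved confounding. Theorem~\ref{thm:opt} concerns the class of all policies and does not address constrained classes. The best absolute constants in Equation~\eqref{eq:stab} are also unknown.

\appendix
\begin{center}\Large Supplementary Appendix\end{center}

\section{Mathematical Proofs}

We call a bounded measurable $F$ \emph{marginal} if $PF=P'F$ whenever $P\sim P'$. We write $\osc F=\sup F-\inf F$, and $\|\cdot\|_1$ for the total variation norm of a signed measure. We use the following standard facts.
\begin{itemize}
\item A nonempty Borel subset of a Polish space is a continuous image of $\N^{\N}$. Projections of Borel sets are measurable for every completed finite Borel measure. A Borel function on $\{0,1\}^{\N}$ that is invariant under finite changes is constant on a comeager set \citep{kechris}.
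\item The Jordan decomposition of a Borel family of signed measures on $\R$ is Borel \citep{df}.
\item A continuous map from a closed subset of a metric space into a convex subset of a locally convex space has a continuous extension with values in that convex set \citep{dugundji}.
\item If a function on a product of convex sets is affine in each argument, and continuous in the first, which ranges over a compact set, then $\min\sup=\sup\min$ \citep{fan}.
\end{itemize}
Lemmas~\ref{lem:obs}--\ref{lem:agg} are stated and proved in Appendix~\ref{app:lemmas}.

\subsection{Proof of Theorem~\ref{thm:add}}\label{app:add}

\paragraph{Part (a).} An additive function is marginal by Fubini's theorem. Conversely, let $F$ be marginal.

In setting (F), fix $o\in\Omega$. Let $y^{(k)}$ equal $y$ in coordinate $k$ and $o$ elsewhere, and put $K=|\cD|$. Then $\{\delta_y+(K-1)\delta_o\}/K\sim\sum_k\delta_{y^{(k)}}/K$. Hence
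\begin{equation}\label{eq:anchor}
F(y)-F(o)=\sum_k\{F(y^{(k)})-F(o)\},
\end{equation}
and $F$ is additive.

In setting (C), take $\lambda$ from Lemma~\ref{lem:control}. If $\lambda=0$, then $F$ is constant. Otherwise, after an affine change of $F$, we may assume that $F(0)=0$ and that $\lambda$ is a probability measure. For a bounded Borel $u$ and a $\lambda$-measurable curve $y:\cD\to\R$, put
\[
I_u(y)=\int u(t,y(t))\,\lambda(\dd t).
\]
By the theorems of Lusin and Tietze, every measurable curve agrees with a continuous one outside a set of arbitrarily small measure. Changing a curve on a set of measure $\eta$ changes $I_u$ by at most $2\eta\sup|u|$. It therefore changes the tree values $H^\pm$ of Appendix~\ref{app:tree} by at most $2\eta$. Thus uniform bounds on sums of such quantities pass from $\Omega$ to all measurable curves.

Fix $\varepsilon>0$. Lemma~\ref{lem:tree} gives a tree with $F-\varepsilon\le H^-\le H^+\le F+\varepsilon$ on $\Omega$. Negating its integrands gives a second tree with $\tilde H^\pm=-H^\mp$. Then $H^++\tilde H^+\le2\varepsilon$ on all measurable curves. Lemma~\ref{lem:agg} yields Borel functions $u,\tilde u$, bounded by one, such that on $\Omega$
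\[
I_u\ge F-\varepsilon,\qquad I_{\tilde u}\ge-F-\varepsilon,\qquad I_u+I_{\tilde u}\le2\varepsilon.
\]
It follows that $-\varepsilon\le I_u-F\le3\varepsilon$ on $\Omega$.

Let $u_n$ be the function obtained for $\varepsilon=2^{-n}$, and put $w_n(t,a)=u_n(t,a)-u_n(t,0)$. Then $|I_{w_n}-F|\le4\cdot2^{-n}$ on $\Omega$. Hence $|I_{w_n}-I_{w_{n+1}}|\le8\cdot2^{-n}$ on all measurable curves. Given $y\in\Omega$, let $A$ be the set of $t$ with $w_n(t,y(t))>w_{n+1}(t,y(t))$. Apply the last bound to $y\mathbf 1_A$ and to $y\mathbf 1_{A^c}$. Since $w_n(t,0)=0$, we obtain
\[
\int|w_n-w_{n+1}|(t,y(t))\,\lambda(\dd t)\le16\cdot2^{-n}.
\]
Thus $w_n(t,y(t))$ converges for almost every $t$. By bounded convergence, the Borel function $\omega=\limsup_nw_n$ satisfies $F(y)=I_\omega(y)$ for every $y\in\Omega$.

\paragraph{Part (b).} Suppose that all risk differences are identifiable. Fix $x$ and $d_0$. Apply Lemma~\ref{lem:obs}(b) to the constant policies $d$ and $d_0$. It shows that $\ell_d-\ell_{d_0}$ is marginal, and so additive by part (a). Take $\varpi=\ell_{d_0}$.

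Conversely, let $\ell$ be additive, and let $\mathbb P,\mathbb P'$ induce the same observed law. By Lemma~\ref{lem:obs}(a), for almost every $x$ the quantity $(P^x-P'^x)\ell_d=(P^x-P'^x)\varpi$ does not depend on $d$. It therefore cancels in every risk difference. The same two arguments with $\varpi=0$ prove the statement about risks. \qed

\subsection{Proof of Proposition~\ref{prop:step}}\label{app:step}

Functions of the stated form are marginal, because $P(y(t-)=a)=\lim_{s\uparrow t}P_s(\{a\})$.

Conversely, let $F$ be marginal and fix a constant curve $o$. For a finite union $A$ of intervals $[s,t)$, let $\psi_a(A)$ be the increase in $F$ when $o$ is changed to $a$ on $A$. Apply Equation~\eqref{eq:anchor} with the intervals of a partition as coordinates. It shows that $\psi_a$ is finitely additive and that $F(y)=F(o)+\sum_a\psi_a(\{y=a\})$.

Since $\psi_a$ is bounded, $G_a(t)=\psi_a([0,t))$ has bounded variation on $[0,1]$. Let $\mu_a$ be the Stieltjes measure of its continuous part plus the atoms $G_a(t+)-G_a(t)$. Let $\mu_a^-$ consist of the atoms $G_a(t)-G_a(t-)$. Then $\psi_a([s,t))=\mu_a([s,t))+\mu_a^-((s,t])$, which gives the representation.

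Part (b) follows as before, using right continuity in the proof of Lemma~\ref{lem:obs}. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

For each $x$ and $P$, the map $d\mapsto P\ell_d$ is continuous by dominated convergence. We say that $d$ is \emph{optimal at} $P$ if it attains $V(P)=\min_dP\ell_d$.

\paragraph{Necessity.} Fix $x$. By Lemma~\ref{lem:obs}(b), each equivalence class of $\sim$ has a lottery $\pi$ with $V(P)=P\ell_\pi$ throughout the class. So $V$ is affine on each class.

For a pair $i=(P^+,P^-)$ with $P^+\sim P^-$, put $v_i=P^+-P^-$ and $M_i=(P^++P^-)/2$. Let $\mathcal Z_i$ be the set of laws $Z$ with $Z\ge\delta M_i$ for some $\delta>0$. We claim that $v_i\ell_d$ has the same value $s_i$ for all $d$ that are optimal at some point of $\mathcal Z_i$.

Let $d$ and $d'$ be optimal at $Z\in\mathcal Z_i$ and $Z'\in\mathcal Z_i$, and choose $\delta>0$ with $Z,Z'\ge\delta M_i$. For $j=0,\dots,n$, put $Z_j=Z+(j/n)(Z'-Z)$. Choose $d_j$ optimal at $Z_j$, with $d_0=d$ and $d_n=d'$. For $|r|\le\delta/2$, the measure $Z_j+rv_i$ is a law equivalent to $Z_j$. The affine function $r\mapsto(Z_j+rv_i)\ell_{d_j}-V(Z_j+rv_i)$ is nonnegative and vanishes at $r=0$, so it vanishes identically. With $G_j=\ell_{d_{j+1}}-\ell_{d_j}$, we therefore have
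\[
(Z_j+rv_i)G_j\ \ge\ 0\ \ge\ (Z_{j+1}+rv_i)G_j\qquad(|r|\le\delta/2).
\]
Taking the least favorable $r$ in each inequality gives $\delta|v_iG_j|\le(Z-Z')G_j/n$. The sum over $j$ telescopes, and so
\[
\delta\,|v_i(\ell_{d'}-\ell_d)|\le\tfrac1n(Z-Z')(\ell_{d'}-\ell_d).
\]
Letting $n\to\infty$ proves the claim.

Define the closed set $\cD_0=\{d:v_i\ell_d=s_i\text{ for every pair }i\}$. Fix $P$, finitely many pairs, and $\delta\in(0,1)$. Let $M$ be the average of the corresponding $M_i$. A decision $d$ that is optimal at $(1-\delta)P+\delta M$ satisfies $v_i\ell_d=s_i$ for each of these pairs. It also satisfies $P\ell_d\le V(P)+2\|\ell\|_\infty\delta/(1-\delta)$. All these conditions are closed and $\cD$ is compact. By the finite intersection property, $\cD_0$ contains a decision that is optimal at $P$.

For $d,d'\in\cD_0$, the function $\ell_d-\ell_{d'}$ is marginal. By Theorem~\ref{thm:add}(a), the loss is additive on $\cD_0$. Finally, for any $d\in\cD$, the minimax theorem gives
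\[
\min_{\pi\in\Delta(\cD_0)}\sup_PP(\ell_\pi-\ell_d)=\sup_P\min_{\pi\in\Delta(\cD_0)}P(\ell_\pi-\ell_d)\le0,
\]
which is the required dominance.

\paragraph{Sufficiency.} By dominance, the set $\cD_0$ at $x$ contains an optimal decision for every $P$. If $P\sim P'$, then $(P-P')\ell_d$ is constant on $\cD_0$. Hence, at each $x$, every equivalence class has a common optimal decision. It remains to choose one measurably.

Fix an observed law. For each $\mathbb P$ that induces it, let $A_{\mathbb P}(x)$ be the compact set of decisions optimal at $P^x$. Let $(U_k)$ be a countable base of $\cD$, and consider the measurable events
\[
B_{\mathbb P,k}=\{x:A_{\mathbb P}(x)\cap\overline{U_k}=\emptyset\}.
\]
For each $k$, their essential union over $\mathbb P$ is attained along a countable family. List all these families as $\mathbb P_1,\mathbb P_2,\dots$, and put $A(x)=\bigcap_jA_{\mathbb P_j}(x)$. For every $\mathbb P$ we then have $A(x)\subseteq A_{\mathbb P}(x)$ almost everywhere. Indeed, if $d\notin A_{\mathbb P}(x)$, then $d\in U_k$ and $x\in B_{\mathbb P,k}$ for some $k$. Outside a null set, this forces $x\in B_{\mathbb P_j,k}$ for some $j$, and so $d\notin A(x)$.

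By Lemma~\ref{lem:obs}(a), $A(x)$ is nonempty almost everywhere. There it is the set of minimizers of $\sum_j2^{-j}P_j^x\ell(d;\cdot,x)$. This function is measurable in $x$ and continuous in $d$, so it has a measurable minimizer \citep[Theorem~18.19]{ab}. That minimizer is an optimal policy under every $\mathbb P$. \qed

\subsection{Proof of Theorem~\ref{thm:stab}}\label{app:stab}

An essentially additive loss has $\Reg=0$. Changing a loss by at most $\eta$ changes every regret by at most $2\eta$. This proves the upper bound.

For the lower bound, write $\rho=\Reg(\ell)$ and $W(F)=\max_{P\sim P'}(PF-P'F)$. The signed measures of norm at most one that annihilate all additive functions are exactly the measures $(P-P')/2$ with $P\sim P'$. Linear programming duality therefore gives
\begin{equation}\label{eq:dual}
\min_{a\text{ additive}}\|F-a\|_\infty=W(F)/2.
\end{equation}

\paragraph{Step 1: Tied decisions.} Suppose that $d,d'$ are both optimal at $Z$, and that $Z\pm v$ are laws equivalent to $Z$. Let $\pi$ have regret at most $\rho$ on the class of $Z$. Then
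\[
2V(Z)-2\rho\le2Z\ell_\pi-2\rho\le V(Z+v)+V(Z-v)\le2V(Z)+v(\ell_d-\ell_{d'}).
\]
Exchanging $d$ and $d'$, we conclude that
\begin{equation}\label{eq:tie}
|v(\ell_d-\ell_{d'})|\le2\rho.
\end{equation}

\paragraph{Step 2: A nearly additive set of decisions.} Fix $\kappa>0$, and put $\delta=\kappa/(1+\kappa)$ and $w=4(K-1)\rho/\delta$. We claim that some $\cD_0\subseteq\cD$ satisfies
\begin{equation}\label{eq:near}
W(\ell_d-\ell_{d'})\le w\ \text{ for all }d,d'\in\cD_0,\qquad
\min_{d\in\cD_0}P\ell_d\le V(P)+\kappa\ \text{ for all }P.
\end{equation}
Let $\mathcal I$ be the set of pairs $i=\{d,d'\}$ with $W_i:=W(\ell_d-\ell_{d'})>w$. If $\mathcal I$ is empty, take $\cD_0=\cD$. Otherwise, choose $P_i^+\sim P_i^-$ attaining $W_i$, and put $v_i=P_i^+-P_i^-$ and $M_i=(P_i^++P_i^-)/2$. For $\alpha\in\Delta(\mathcal I)$, define
\[
\mathcal Z_\alpha=\Big\{(1-\delta)P+\delta\sum_i\alpha_iM_i:P\in\Delta(\Omega)\Big\}.
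\]
Let $\cD_\alpha$ be the set of decisions that are optimal at some point of $\mathcal Z_\alpha$. Since $0\le\ell\le1$ and $\delta/(1-\delta)=\kappa$, each $\cD_\alpha$ has the second property in Equation~\eqref{eq:near}. It suffices to find $\alpha$ such that $\cD_\alpha$ contains no pair from $\mathcal I$.

Suppose that there is no such $\alpha$. Map $\alpha$ to the set of laws on $\mathcal I$ supported on the pairs contained in $\cD_\alpha$. The values are nonempty and convex. The graph is closed, because each set $\{\alpha:d\in\cD_\alpha\}$ is closed by the compactness of $\Delta(\Omega)$. By Kakutani's fixed point theorem, some $\alpha$ is supported on pairs contained in $\cD_\alpha$.

Join two decisions by an edge if both are optimal at a common point $Z\in\mathcal Z_\alpha$. For such an edge $\{d,d'\}$, apply Equation~\eqref{eq:tie} to $v=(\delta/2)\sum_i\pm\alpha_iv_i$ with the most favorable signs. This gives
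\[
\sum_i\alpha_i|v_i(\ell_d-\ell_{d'})|\le4\rho/\delta.
\]
The optimality regions form a finite closed cover of the connected set $\mathcal Z_\alpha$, so the graph on $\cD_\alpha$ is connected. Take a spanning tree $T$, which has at most $K-1$ edges. Every pair in the support of $\alpha$ is joined by a path in $T$. Therefore
\[
w<\sum_i\alpha_iW_i\le\sum_{\{d,d'\}\in T}\sum_i\alpha_i|v_i(\ell_d-\ell_{d'})|\le\frac{4(K-1)\rho}{\delta}=w.
\]
This contradiction proves the claim.

\paragraph{Step 3: An essentially additive approximation.} Fix $d_0\in\cD_0$. By Equation~\eqref{eq:dual}, each $d\in\cD_0$ has an additive $a_d$ with $\|\ell_d-\ell_{d_0}-a_d\|_\infty\le w/2$. Define
\[
\ell'_d=\begin{cases}\ell_{d_0}+a_d-\kappa/2,&d\in\cD_0,\\ \ell_d+(\kappa+w)/2,&d\notin\cD_0.\end{cases}
\]
For $d\notin\cD_0$, Equation~\eqref{eq:near} and the minimax theorem give $\pi\in\Delta(\cD_0)$ with $\ell_\pi\le\ell_d+\kappa$. Then $\ell'_\pi\le\ell_\pi+(w-\kappa)/2\le\ell'_d$. Thus $\ell'$ is essentially additive, and $\dist(\ell)\le(\kappa+w)/2$.

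Put $z=\sqrt{(K-1)\rho}$, so that $w=4z^2(1+1/\kappa)$. Take $\kappa=2z$, or let $\kappa\downarrow0$ if $z=0$. We obtain $\dist(\ell)\le2z+2z^2$, which is at most $\sqrt6\,z$ when $z\le0.22$. When $z>0.22$, comparison with the constant loss $1/2$ gives $\dist(\ell)\le1/2<\sqrt6\,z$. This proves the lower bound.

\paragraph{Step 4: Sharpness.} Let $\cD=\{0,\dots,K-1\}$ and $\cY=\{0,1\}$. For $d\ge1$, let $\chi_d(y)$ indicate that $y_0=y_d=1$ and that all other coordinates vanish. Define
\[
\ell^{(1)}_0=\varepsilon,\qquad\ell^{(1)}_d=y_0/2+\varepsilon\chi_d\quad(d\ge1).
\]
The probability $q=P(y_0=1)$ is constant on each equivalence class. If $q\ge2\varepsilon$, decision $0$ is optimal. If $q<2\varepsilon$, then $V(P)\ge q/2$, and the uniform lottery on $\{1,\dots,K-1\}$ has risk at most $q/2+\varepsilon q/(K-1)$. Hence $\Reg(\ell^{(1)})\le2\varepsilon^2/(K-1)$.

Replacing each $\chi_d$ by $1/2$ shows that $\dist(\ell^{(1)})\le\varepsilon/2$. Now suppose that an essentially additive $\ell'$ is at distance less than $\varepsilon/8$ from $\ell^{(1)}$. Under $\ell'$, decision $0$ is the only optimum at $y=(1,0,\dots,0)$, and it is not optimal at $y=(0,\dots,0)$. So $\cD_0$ contains $0$ and some $d\ge1$. Then $\ell'_d-\ell'_0$ is additive, and Equation~\eqref{eq:dual} gives $W(\ell^{(1)}_d-\ell^{(1)}_0)<\varepsilon/2$. But let $(y_0,y_d)$ be fair coins that are either always equal or always different, with all other coordinates zero. These two laws show that $W(\varepsilon\chi_d)\ge\varepsilon/2$, a contradiction. Hence $\dist(\ell^{(1)})\ge\varepsilon/8$, and the stated inequality follows.

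Finally, let $\ell^{(2)}_0=\varepsilon\ind{y_0\ne y_1}$ and $\ell^{(2)}_d=\varepsilon\ind{y_0=y_1}$ for $d\ge1$. Under the same two laws for $(y_0,y_1)$, the regrets of any lottery sum to $\varepsilon$. So $\Reg(\ell^{(2)})\ge\varepsilon/2$. The constant loss $\varepsilon/2$ gives $\dist(\ell^{(2)})\le\varepsilon/2$, and the upper bound in Equation~\eqref{eq:stab} gives $\dist(\ell^{(2)})\ge\varepsilon/4$. \qed

\subsection{Proof of Corollary~\ref{cor:learn}}\label{app:learn}

The law of the data is constant on each equivalence class, and so is the lottery $\mathbb E\hat\pi$. Hence $\Reg_m\ge\Reg$, which gives the lower bound. If $\Reg_m\to0$, then $\Reg=0$, and Theorem~\ref{thm:opt} shows that $\ell$ is essentially additive.

For the upper bound, let $\ell'$ be essentially additive and within $\eta\le1/2$ of $\ell$. Fix $d_0\in\cD_0$, and write $\ell'_d-\ell'_{d_0}=\sum_k\omega_k(d,y_k)$ for $d\in\cD_0$. This function has values in $[-2,2]$, so $\sum_k\osc\omega_k(d,\cdot)\le4$. Estimate its mean by adding the sample means of $\omega_k(d,Y)$ in the arms $k$. By Hoeffding's lemma, the error is centered and sub-Gaussian with variance proxy at most $4/m$.

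Choose the $d\in\cD_0$ with the smallest estimate. Its expected regret under $\ell'$ is at most the expected maximum of at most $K$ such errors, which is at most $\sqrt{8\log K/m}$. Passing from $\ell'$ to $\ell$ adds at most $2\eta$. Taking the infimum over $\eta$ gives the upper bound and the remaining implication. \qed

\subsection{Lemmas and their Proofs}\label{app:lemmas}

\subsubsection{Observational Equivalence}

\begin{lemma}\label{lem:obs}
{\rm(a)} If $\mathbb P,\mathbb P'$ satisfy Assumption~\ref{ass:ign} and induce the same observed law, then $\mathbb P_X=\mathbb P'_X$ and $P^x\sim P'^x$ for almost every $x$.

{\rm(b)} Fix $x$ and a law $e$ with support $\cD$. If $P\sim P'$, then $e\otimes P\otimes\delta_x$ and $e\otimes P'\otimes\delta_x$ satisfy Assumption~\ref{ass:ign} and induce the same observed law.
\end{lemma}

\begin{proof}
The observed law is $\mathbb P_X(\dd x)\,e(\dd t;x)\,P^x_t(\dd a)$, which gives (b). For (a), the $\sigma$-fields of $\cD$ and $\cY$ are countably generated. So for almost every $x$, the two assignment laws agree and $P_t^x=P_t'^x$ for $e(\cdot\,;x)$-almost every $t$. These $t$ are dense in $\cD$. In setting (F) they exhaust $\cD$. In setting (C), both sides are weakly continuous in $t$, and so they agree everywhere.
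\end{proof}

\subsubsection{A Control Measure}

\begin{lemma}\label{lem:control}
In setting {\rm(C)}, every marginal $F$ admits a finite Borel measure $\lambda$ on $\cD$ such that
\[
|PF-P'F|\le\tfrac12\int\|P_t-P'_t\|_1\,\lambda(\dd t)\qquad\text{for all }P,P'\in\Delta(\Omega).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: A linear functional.} Let $\mathcal N$ be the convex set of weakly continuous maps $\nu:\cD\to\Delta(\R)$. Let $\gamma\in\mathcal N$ be the constant standard normal family, which is the family of marginals of a random constant curve.

Suppose that every $\nu_t$ has full support. Then its quantile function $p\mapsto q_p^\nu(t)$ is continuous on $(0,1)$. Weak convergence implies convergence of quantiles at continuity points, so $q^\nu_p\in\Omega$ for every $p$. For uniform $p$, the random curve $q_p^\nu$ has marginals $\nu$. Put $\Phi(\nu)=\int_0^1F(q^\nu_p)\,\dd p$. Since $F$ is marginal, $\Phi$ is affine on such families.

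For general $\nu\in\mathcal N$, the map $\eta\mapsto\Phi((1-\eta)\nu+\eta\gamma)$ is affine on $(0,1]$. Define $\Phi(\nu)$ as its limit at $0$. Then $\Phi$ is affine on $\mathcal N$, takes values in $[\inf F,\sup F]$, and equals $PF$ whenever $P$ has marginals $\nu$. Hence $\Lambda(\nu-\nu')=\Phi(\nu)-\Phi(\nu')$ defines a linear functional on the span of the symmetric convex set $\mathcal B=\mathcal N-\mathcal N$.

\emph{Step 2: The measure.} If $b_1,b_2\in\mathcal B$ and $\phi_1,\phi_2\ge0$ are continuous functions on $\cD$ with $\phi_1+\phi_2\le1$, then $\phi_1b_1+\phi_2b_2\in\mathcal B$. To see this, assign the remaining weight to $\gamma$ in both terms of the difference. For continuous $\phi\ge0$, put $L(\phi)=\sup_{b\in\mathcal B}\Lambda(\phi b)$. This is finite, nonnegative, positively homogeneous, and subadditive.

It is also superadditive. Given $\phi_1,\phi_2\ge0$ and $\eta>0$, the family $b=(\phi_1b_1+\phi_2b_2)/(\phi_1+\phi_2+\eta)$ lies in $\mathcal B$, and
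\[
\Lambda(\phi_1b_1)+\Lambda(\phi_2b_2)=\Lambda((\phi_1+\phi_2)b)+\eta\Lambda(b)\le L(\phi_1+\phi_2)+\eta\osc F.
\]
The Riesz representation theorem now gives a finite measure $\lambda$ with
\begin{equation}\label{eq:riesz}
|\Lambda(\phi b)|\le\int\phi\,\dd\lambda\qquad(b\in\mathcal B,\ \phi\ge0\text{ continuous}).
\end{equation}

\emph{Step 3: Changing a curve on a small set.} We show that
\begin{equation}\label{eq:local}
|F(f)-F(g)|\le2\lambda\{f\ne g\}\qquad(f,g\in\Omega).
\end{equation}
Suppose first that two curves differ only on a compact subset of an open set $O$. Take $0\le\phi\le\mathbf 1_O$ equal to one on that subset. Equation~\eqref{eq:riesz} shows that their values of $F$ differ by at most $\lambda(O)$.

Now let $h=f-g\neq0$ and $O=\{h\ne0\}$. Take a continuous partition of unity $(\chi_j)_{j\ge0}$ on $(0,1]$ with $\chi_j$ vanishing outside $(2^{-j-1},2^{-j+1})$, and set $\chi_j(0)=0$. Put $h_j=h\,\chi_j(|h|/\|h\|_\infty)$. Each $h_j$ has compact support in $O$, and $\sum_jh_j=h$ with uniformly convergent subseries. For $A\subseteq\N=\{0,1,\dots\}$, define
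\[
\psi(A)=F\Big(g+\sum_{j\in A}h_{2j}\Big)-F(g).
\]
This is a bounded Borel function on $\{0,1\}^{\N}$. The sets $\{h_{2j}\ne0\}$ are disjoint, and $(\delta_{g+a+a'}+\delta_g)/2\sim(\delta_{g+a}+\delta_{g+a'})/2$ whenever $aa'=0$. Hence $\psi$ is finitely additive.

It follows that $\psi(\N)=\sum_j\psi(\{j\})$, by the theorem of \citet{christensen}, whose short proof we recall. Boundedness makes the series absolutely convergent. The Borel function $\psi_0(A)=\psi(A)-\sum_{j\in A}\psi(\{j\})$ is finitely additive and vanishes on finite sets. It therefore equals a constant $c$ on a comeager set. A generic partition of $\N$ into two or three parts has all its parts in that set. Thus $\psi_0(\N)=2c=3c$, and $\psi_0(\N)=0$.

Every finite $A$ has $|\psi(A)|\le\lambda(O)$, and so $|\psi(\N)|\le\lambda(O)$. Repeating the argument for the odd indices, starting from $g+\sum_jh_{2j}$, proves Equation~\eqref{eq:local}.

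If $\nu,\nu'\in\mathcal N$ agree on a closed set $C$, then so do the quantile curves of their mixtures with $\gamma$. Equation~\eqref{eq:local} gives
\begin{equation}\label{eq:local2}
|\Phi(\nu)-\Phi(\nu')|\le2\lambda(\cD\setminus C).
\end{equation}

\emph{Step 4: The total variation bound.} Let $\nu,\nu'$ be the marginals of $P,P'$. Write $\nu_t-\nu'_t=\theta(t)(\xi_t-\xi'_t)$, where $\theta(t)=\frac12\|\nu_t-\nu'_t\|_1$ and $\xi,\xi'$ are Borel families of probability measures. By Lusin's theorem, $\theta,\xi,\xi'$ are continuous on a closed set $C$ with $\lambda(\cD\setminus C)<\eta$. Extend their restrictions to a continuous $\bar\theta:\cD\to[0,1]$ and to $\bar\xi,\bar\xi'\in\mathcal N$. The families
\[
\tfrac12\{\nu+\bar\theta\bar\xi'+(1-\bar\theta)\gamma\}\quad\text{and}\quad\tfrac12\{\nu'+\bar\theta\bar\xi+(1-\bar\theta)\gamma\}
\]
belong to $\mathcal N$ and agree on $C$. By Equations~\eqref{eq:local2} and~\eqref{eq:riesz},
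\[
|\Lambda(\nu-\nu')|\le|\Lambda(\bar\theta(\bar\xi-\bar\xi'))|+4\eta\le\int\theta\,\dd\lambda+5\eta.
\]
Let $\eta\downarrow0$.
\end{proof}

\subsubsection{Approximation by Iterated Limits}\label{app:tree}

From now on $\lambda$ is a probability measure on $\cD$, and measurability of functions on $\cD$ refers to its completion. A \emph{tree} is a nonempty set of finite sequences in $\N$ that is closed under initial segments and has no infinite branch. We require that each node $s$ is either a leaf or has all the children $sj$, $j\in\N$. Each leaf $s$ carries a continuous integrand $f_s:\cD\times\R\to[-1,1]$.

For measurable curves, put $H_s^\pm=I_{f_s}$ at leaves. At the other nodes, put
\[
H_s^+=\limsup_jH_{sj}^+,\qquad H_s^-=\liminf_jH_{sj}^-.
\]
Recursion and induction from the leaves are valid because there is no infinite branch. We write $H^\pm$ for the values at the root.

\begin{lemma}\label{lem:tree}
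Let $F$ be bounded and Borel with $F(0)=0$, and suppose that it satisfies the inequality of Lemma~\ref{lem:control}. For every $\varepsilon>0$, there is a tree with $F-\varepsilon\le H^-\le H^+\le F+\varepsilon$ on $\Omega$.
\end{lemma}

\begin{proof}
The graph of $F$ is Borel. So there is a continuous surjection $\tau\mapsto y_\tau$ from $\N^{\N}$ onto $\Omega$ such that $\tau\mapsto F(y_\tau)$ is continuous. For a finite sequence $s$, let $\Omega_s$ be the set of $y_\tau$ with $\tau_i\le s_i$ for all indices $i$ of $s$. Then $\Omega_\emptyset=\Omega$, and $\Omega_{sj}$ increases to $\Omega_s$ as $j\to\infty$. Call $s$ \emph{good} if some continuous $f$ with $|f|\le1$ satisfies $|F-I_f|\le\varepsilon$ on $\Omega_s$.

We show that every $\sigma\in\N^{\N}$ has a good initial segment. Consider the compact set $T=\{\tau:\tau_i\le\sigma_i\text{ for all }i\}$. Suppose that $\tau\mapsto F(y_\tau)$ is not in the uniform closure of the convex set of functions $\tau\mapsto I_f(y_\tau)$ on $T$. The Hahn--Banach theorem gives a finite signed measure on $T$ whose image $\mu$ on $\Omega$ satisfies
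\[
\mu F>\sup_f\mu I_f=\int\|\mu_t\|_1\,\lambda(\dd t).
\]
The measure $\mu'=\mu-\mu(\Omega)\delta_0$ has total mass zero, so it is a multiple of a difference of two laws. Also $\|\mu'_t\|_1\le2\|\mu_t\|_1$. The assumed inequality gives $\mu F=\mu'F\le\int\|\mu_t\|_1\,\lambda(\dd t)$, a contradiction.

Hence, for some $f$, the open set $G=\{\tau:|F(y_\tau)-I_f(y_\tau)|<\varepsilon\}$ contains $T$. For some $k$, it then contains every $\tau$ with $\tau_i\le\sigma_i$ for $i<k$. Otherwise, a sequence of counterexamples would have a subsequence converging to a point of $T\setminus G$. So the first $k$ terms of $\sigma$ form a good sequence.

The sequences with no good proper initial segment therefore form a tree whose leaves are good. Attach a suitable $f$ to each leaf. Each $y\in\Omega_s$ lies in $\Omega_{sj}$ for all large $j$. By induction, $F-\varepsilon\le H_s^-\le H_s^+\le F+\varepsilon$ on $\Omega_s$ for every node $s$.
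\end{proof}

\subsubsection{Replacing Iterated Limits by One Integrand}

\begin{lemma}\label{lem:agg}
Given two trees with root values $H^\pm$ and $\tilde H^\pm$, there are Borel functions $u,\tilde u:\cD\times\R\to[-1,1]$ such that
\[
I_u\ge H^-,\qquad I_{\tilde u}\ge\tilde H^-,\qquad\sup(I_u+I_{\tilde u})\le\sup(H^++\tilde H^+).
\]
The inequalities hold on, and the suprema are taken over, all measurable curves.
\end{lemma}

\begin{proof}
Regard the two trees as one forest with roots $r$ and $\tilde r$.

\emph{Step 1: Averaging schemes.} A \emph{scheme} $c$ assigns to each non-leaf $s$ a sequence $(c_n^s)_n$ of finitely supported probability vectors on $\N$ with $\min\operatorname{supp}c_n^s\to\infty$. Define Borel functions by $u_s^c=f_s$ at leaves, and elsewhere by
\[
u_s^c=\limsup_n\sum_jc_n^s(j)\,u_{sj}^c.
\]
The reverse Fatou lemma gives $I_{u_s^c}\ge\liminf_jI_{u_{sj}^c}$. By induction, $I_{u^c_s}\ge H_s^-$ for every scheme. It remains to find a scheme for which $u=u_r^c$ and $\tilde u=u^c_{\tilde r}$ satisfy the third inequality.

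Say that $\hat c$ \emph{refines} $c$ if, for each $s$ and $m$, we have $\hat c_n^s\in\conv\{c_k^s:k\ge m\}$ for all large $n$. This relation is reflexive and transitive. By induction, it implies $u_s^{\hat c}\le u_s^c$ pointwise for all $s$. Every sequence $c^1,c^2,\dots$ of successive refinements has a common refinement. Indeed, at each $s$, take as the $n$th vector a term of $c^n$ so late that it lies in $\conv\{c_k^{i,s}:k\ge n\}$ for all $i\le n$.

\emph{Step 2: A stable scheme.} A \emph{condition} $p$ consists of an open interval $J$, which has rational endpoints or equals $\R$, and a finite list of pairs $(s,q)$ with $s$ a node and $q$ rational. Put
\[
E^c(p)=\{(t,a):a\in J\text{ and }u_s^c(t,a)>q\text{ for all listed }(s,q)\}.
\]
Let $A^c(p)$ be the projection of this Borel set to $\cD$. Both sets shrink under refinement. Enumerate the conditions as $p_1,p_2,\dots$, and set $\Psi(c)=\sum_i2^{-i}\lambda(A^c(p_i))$.

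Choose successive refinements such that $\Psi(c^{n+1})$ is within $1/n$ of the infimum of $\Psi$ over the refinements of $c^n$. Let $c$ be a common refinement. No refinement of $c$ can lower $\Psi$, and so
\begin{equation}\label{eq:stable}
\lambda\big(A^c(p)\setminus A^{\hat c}(p)\big)=0\quad\text{for every $p$ and every refinement $\hat c$ of $c$.}
\end{equation}
We fix this $c$ and omit it from the notation.

\emph{Step 3: Extending a plan.} A \emph{plan} is a measurable choice of conditions $t\mapsto p(t)$ such that $t\in A(p(t))$ for all $t$. It \emph{promises} $(s,\beta)$, where $\beta:\cD\to\mathbb Q$ is bounded and measurable, if $(s,\beta(t))$ is listed in $p(t)$ for all $t$.

Suppose that a plan promises $(s,\beta)$ at a non-leaf $s$, and let $k\ge1$. We claim that, by adding one pair to each list, we can obtain a plan that also promises $(sj,\beta')$, where
\begin{equation}\label{eq:extend}
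j\ge k\quad\text{and}\quad\int\beta'\,\dd\lambda\ge\int\beta\,\dd\lambda-1/k.
\end{equation}
Define
\[
\phi_j(t)=\sup\{u_{sj}(t,a):(t,a)\in E(p(t))\}\in[-1,1].
\]
These functions are measurable, because projections of Borel sets are. By weak compactness in $L^2(\lambda)$ and Mazur's lemma, there are $\hat c_n\in\conv\{c_i^s:i\ge n\}$ such that $\sum_j\hat c_n(j)\phi_j$ converges almost everywhere, say to $\phi$. Let $\hat c$ be the refinement that uses these vectors at $s$ and agrees with $c$ elsewhere.

By Equation~\eqref{eq:stable}, for almost every $t$ there is an $a$ with $(t,a)\in E^{\hat c}(p(t))\subseteq E(p(t))$. For this $a$,
\[
\beta(t)<u_s^{\hat c}(t,a)\le\limsup_n\sum_j\hat c_n(j)\phi_j(t)=\phi(t).
\]
Thus $\int\beta\,\dd\lambda\le\int\phi\,\dd\lambda\le\limsup_j\int\phi_j\,\dd\lambda$. Choose $j\ge k$ with $\int\phi_j\,\dd\lambda\ge\int\beta\,\dd\lambda-1/(2k)$. Choose a measurable rational-valued $\beta'$ with $\phi_j-1/(2k)\le\beta'<\phi_j$. By the definition of $\phi_j$, adding $(sj,\beta'(t))$ to $p(t)$ gives a plan. This proves the claim.

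We can also \emph{shrink} a plan. At each $t$, replace the interval by the first rational interval, in a fixed enumeration, that has length below $1/k$, has closure inside the old interval, and keeps $t$ in the projection. Such an interval exists, and the choice is measurable.

\emph{Step 4: Constructing a curve.} Fix a measurable curve $y_0$ and $\eta>0$. Choose a measurable rational-valued $\beta$ with $u_r(t,y_0(t))-\eta\le\beta(t)<u_r(t,y_0(t))$, and choose $\tilde\beta$ in the same way for $\tilde r$. Start from the plan with interval $\R$ that promises $(r,\beta)$ and $(\tilde r,\tilde\beta)$. At stage $k=1,2,\dots$, apply Equation~\eqref{eq:extend} in turn to each of the finitely many promises made at non-leaves before that stage. Then shrink the plan.

The intervals at $t$ decrease to a point $y(t)$, and $y$ is measurable. We show by induction from the leaves that every promise $(s,\beta_s)$ made in this construction satisfies
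\[
H_s^+(y)\ge\int\beta_s\,\dd\lambda.
\]
If $s$ is a leaf, every later interval at $t$ contains a point $a$ with $f_s(t,a)>\beta_s(t)$. By continuity, $f_s(t,y(t))\ge\beta_s(t)$, and we integrate. If $s$ is not a leaf, Equation~\eqref{eq:extend} and the induction hypothesis give, for every large $k$, some $j\ge k$ with $H_{sj}^+(y)\ge\int\beta_s\,\dd\lambda-1/k$. Taking the upper limit completes the induction.

Applying this at the two roots yields
\[
H^+(y)+\tilde H^+(y)\ge I_{u_r}(y_0)+I_{u_{\tilde r}}(y_0)-2\eta.
\]
Since $y_0$ and $\eta$ were arbitrary, the third inequality follows.
\end{proof}

\end{document}
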